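\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}

\title[Algebraic and adic tame cohomology]{A short proof of the comparison
between algebraic and adic tame cohomology}
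\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\noindent
Tame cohomology is a substitute for \'etale cohomology which disregards wild
ramification at infinity. For a scheme $X$ over an affine base $S=\Spec R$ it
comes in two versions. Let $\Spa(X,S)$ be the discretely ringed adic space
whose points are the valuations of the residue fields of $X$ that are at
most~$1$ on $R$ (Temkin \cite{Tem11}). The site $\Spa(X,S)_{t,\Nis}$ consists
of the \'etale adic spaces over $\Spa(X,S)$. A family
$(\mathcal U_i\to\mathcal U)$ is a covering if each point of $\mathcal U$ has a
preimage whose residue field extension is tamely ramified. The site $(X/S)_t$
consists of the \'etale $X$-schemes, and $(U_i\to U)$ is a covering if
$(\Spa(U_i,S)\to\Spa(U,S))$ is one. The functor $U\mapsto \Spa(U,S)$ defines a
morphism of sites
\[
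\phi:\Spa(X,S)_{t,\Nis}\longrightarrow (X/S)_t .
\]
The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Comparison]\label{main}
Let $S$ be an affine scheme over a field, $X$ any $S$-scheme and $F$ any sheaf
of abelian groups on $(X/S)_t$. Then $F\to R\phi_*\phi^*F$ is an isomorphism.
In particular,
\[
H^n_t(X/S,F)\longrightarrow H^n_{t,\Nis}(\Spa(X,S),\phi^*F)
\]
is bijective for every $n\ge 0$.
\end{theorem}

Over $\F_p$, this is the main theorem of H\"ubner--Schmidt
\cite[Theorem~14.8]{HS21}, by which they transfer purity and homotopy invariance
from adic spaces (H\"ubner \cite{Hue21}) to schemes. Their proof identifies both
sides with \v Cech cohomology \cite[\S\S6, 7, 11--13]{HS21}. This requires
M.~Artin's theorem on joins of henselian rings \cite{Art71}, an adic version of
it which rests on Temkin's description of relative Riemann--Zariski spaces, and
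the construction of acyclic pro-coverings with acyclic fibre products.
Merici--R\"ulling--Saito \cite{MRS26} have since carried the \v Cech method over
to a scheme-theoretic variant of the adic site, for which they give an analogous
comparison.

\medskip
We use none of these tools and compute the stalks of $R\phi_*\phi^*F$ instead.
Such a stalk is the cohomology of $\Spa(A,R)$, where $(A,A^+)$ is a tamely
henselian Huber pair. The subspace $\Spa(A,A^+)$ has the expected cohomology, so
we have to see that enlarging $R$ to $A^+$ changes nothing. There are two steps.
\begin{enumerate}
\item The question can be decided at the tame henselizations $(B,B^+)$ of the
Riemann--Zariski points of $\Spa(A,R)$ (Section~\ref{sec:bounded}).
\item At such a point, the enlarged pair $(B,A^+\cdot B^+)$ is still tamely
henselian (Section~\ref{sec:joins}). Hence both pairs have cohomology $F(B)$,
concentrated in degree zero.
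\end{enumerate}
Only textbook facts on valuations, henselian rings, adic spaces and sheaves are
taken for granted. We do not recover the \v Cech comparison theorems of
\cite{HS21}.

\medskip
The insight that joins behave well at Riemann--Zariski points is due to
H\"ubner and Schmidt. Steps (1) and (2) are elementary relatives of
\cite[Lemma~12.10]{HS21} and \cite[Theorem~11.1]{HS21}, respectively. For the
strongly \'etale topology, H\"ubner \cite{Hue25} has shown that cohomology can
be computed on the Riemann--Zariski points. Our proof of (2) adapts the classical
argument for F.\,K.~Schmidt's theorem on fields with two independent henselian
valuations (\cite{Sch33}, \cite[\S4.4]{EP05}). Ultraproducts of valuation rings,
which we use in Section~\ref{sec:limit}, are a familiar device for compactness
arguments, see for instance Bhatt--Mathew \cite{BM21}.

\medskip
The hypothesis on the characteristic is needed in a single line of step (2). In
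Section~\ref{sec:mixed} we show that it cannot be dropped: the statement of
Theorem~\ref{main} is false for $S=\Spec\Z$.

\section{Huber pairs and tame coverings}\label{sec:pairs}

This section fixes notation and lists the standard facts to be used. Here and in
the next section the characteristic is arbitrary.

\medskip
A \emph{Huber pair} $\bB=(B,B^+)$, or \emph{pair} for short, is a discrete ring
$B$ with a subring $B^+$ which is integrally closed in $B$. Given a ring
homomorphism $A\to B$, we write $(B,A)$ for the pair formed by $B$ and the
integral closure of the image of $A$, and $A\cdot B^+$ for the subring generated
by $B^+$ and this image. Pairs admit filtered colimits and tensor products
$\bC\otimes_\bB\bD=(C\otimes_BD,\,C^+\otimes_{B^+}D^+)$.

A $\bB$-pair $\bC$ is \emph{\'etale} if $\bC=(C,B^+[c_1,\dots,c_m])$ with $C$
\'etale over $B$. To extend a homomorphism $\bB\to\bD$ to $\bC$ then means to
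solve in $D$ a finite system of polynomial equations over $B$, with some of the
unknowns required to lie in $D^+$. As for rings, \'etale pairs are finitely
presented, are stable under composition, base change and finite colimits, and
descend along filtered colimits. A $\bB$-pair $\bC$ is \emph{ind-\'etale}, i.e.,
a filtered colimit of \'etale ones, as soon as $C$ is ind-\'etale over $B$.
Every \'etale adic space over $\Spa\bB$ has an open covering by spectra of
\'etale $\bB$-pairs \cite[Corollary~1.7.3]{Hub96}, and tensor products of these
correspond to fibre products.

\medskip
A \emph{valued field} is a pair $\bL=(L,L^+)$ in which $L^+$ is a valuation ring
of the field~$L$, possibly $L$ itself. We write valuations multiplicatively. The
valued residue field of a point $x\in\Spa\bB$ is denoted by $\bk(x)$. For a
valued field $\bK$, we extend the valuation to a separable closure and let
$\bK^t$ be the fixed field of the ramification group. We call $\bK$ \emph{tamely
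closed} if $\bK^t=\bK$. From valuation theory \cite[\S2.3, \S4.1, Chapter~5]{EP05}
we need the following.
\begin{enumerate}
\item[(V1)] A finite separable extension of valued fields $\bK'/\bK$ is tamely
ramified if and only if it embeds into $\bK^t$. The field $\bK^t$ is tamely
closed and embeds over $\bK$ into every tamely closed extension of $\bK$.
\item[(V2)] $\bL$ is tamely closed if and only if $L^+$ is strictly henselian
and, for each $n\geq 1$ invertible in $L^+$, all elements of $L$ are $n$-th
powers.
\item[(V3)] A ring $V$ with $L^+\subset V\subset L$ is a valuation ring and a
localization of $L^+$. Its maximal ideal $\m_V$ lies in $L^+$, and $L^+/\m_V$ is
a valuation ring of $V/\m_V$. The ring $L^+$ is henselian if and only if $V$ and
$L^+/\m_V$ are.
\end{enumerate}

\begin{definition}
A family $(\bC_\lambda)$ of \'etale $\bB$-pairs is a \emph{covering} of $\bB$ if
every homomorphism from $\bB$ to a tamely closed field extends to some
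$\bC_\lambda$.
\end{definition}

Coverings are stable under base change. By (V1), it is enough to test the
homomorphisms $\bB\to\bk(x)^t$ for $x\in\Spa\bB$, and the condition says that
each $x$ has a tamely ramified preimage in some $\Spa\bC_\lambda$. So this is
the notion of covering from the introduction.

\begin{definition}
A pair $\bB$ is \emph{tamely henselian} with \emph{residue field} $\bL$ if $\bL$
is a tamely closed field, $B$ is a henselian local ring with residue field $L$,
and $B^+$ is the preimage of $L^+$.
\end{definition}

For such a pair, Hensel's lemma gives:
\begin{enumerate}
\item[(H)] If $\bC\to\bD$ is \'etale, then a homomorphism $\bC\to\bB$ extends to
$\bD$ as soon as the composite $\bC\to\bL$ does.
\end{enumerate}
For any pair $\bB$ and any $x\in\Spa\bB$, there is a henselian local ind-\'etale
$B$-algebra with residue field $k(x)^t$. Together with the preimage of the
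valuation ring, it forms a tamely henselian ind-\'etale $\bB$-pair $\bB_x^t$,
the \emph{tame henselization} at $x$.

\section{Passage to the limit}\label{sec:limit}

We will evaluate sheaves on ind-\'etale pairs. For this we need to know that
coverings have finite subcoverings and come from a finite level. The next lemma
contains both statements.

\begin{lemma}\label{compact}
Let $(\bB_i)$ be a direct system of pairs with initial member $\bB_0$ and
colimit~$\bB$. Let $(\bC_\lambda)_{\lambda\in\Lambda}$ be \'etale $\bB_0$-pairs
which form a covering after base change to $\bB$. Then finitely many of them
form a covering after base change to some $\bB_i$.
\end{lemma}

\begin{proof}
Suppose not, and let $J$ be the directed set of all $j=(i,\Lambda')$ with
$\Lambda'\subset\Lambda$ finite. For each $j$ there is a homomorphism
$f_j:\bB_i\to\bL_j$ to a tamely closed field whose restriction to $\bB_0$ extends
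to no $\bC_\lambda$ with $\lambda\in\Lambda'$. Choose an ultrafilter on $J$
containing all sets $\{j\mid j\ge j_0\}$, and let $\bL$ be the ultraproduct of
the $\bL_j$. The $f_j$ define a homomorphism $\bB\to\bL$. The conditions in (V2)
are of first order, so $\bL$ is tamely closed by \L o\'s's theorem. Hence
$\bB_0\to\bL$ extends to some $\bC_\lambda$. This is again a first order
condition, so $\bB_0\to\bL_j$ extends to $\bC_\lambda$ for almost all $j$. But
$\lambda\in\Lambda'$ for almost all $j$, a contradiction.
\end{proof}

Let $F$ be an abelian sheaf on $(X/S)_t$, where $S=\Spec R$, and let
$\phi^*F\to I^\bullet$ be an injective resolution. Fix an affine \'etale
$X$-scheme $\Spec A_0$ and put $\bA_0=(A_0,R)$. For an abelian presheaf $P$ on
$\Spa(X,S)_{t,\Nis}$ and any $\bA_0$-pair $\bB$ we set
\[
P(\bB)=\colim_{\bC\to\bB}P(\Spa\bC),\qquad F(B)=\colim_{C\to B}F(\Spec C),
\]
where $\bC$ runs through the \'etale $\bA_0$-pairs and $C$ through the \'etale
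$A_0$-algebras. Both colimits are filtered. The group $P(\bB)$ is exact in $P$
and commutes with filtered colimits in $\bB$.

For $U$ \'etale over $X$, morphisms $\Spa\bC\to\Spa(U,S)$ over $\Spa(X,S)$ are
the same as $X$-morphisms $\Spec C\to U$. Hence the presheaf pull-back
$\phi^*_{\mathrm{pre}}F$ takes the value $F(C)$ on $\Spa\bC$. Since every
$C\to B$ underlies a homomorphism $(C,R)\to\bB$, we get
$(\phi^*_{\mathrm{pre}}F)(\bB)=F(B)$. In particular, there is an augmentation
$F(B)\to I^\bullet(\bB)$ which is natural in $\bB$.

\begin{lemma}\label{values}
Let $\bB$ be an $\bA_0$-pair.
\begin{enumerate}
\item[\rm(i)] If $\bB$ is tamely henselian, then $F(B)=(\phi^*F)(\bB)$, and
$I^\bullet(\bB)$ is a resolution of this group.
\item[\rm(ii)] If $\bB$ is ind-\'etale and $(\bC_\lambda)$ is a finite covering
of $\bB$, then for all $q$ the complex
\[
0\to I^q(\bB)\to\prod_\lambda I^q(\bC_\lambda)\to
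\prod_{\lambda,\mu}I^q(\bC_\lambda\otimes_\bB\bC_\mu)\to\cdots
\]
is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (H), a homomorphism $\bC\to\bB$ extends to a member of any given covering
of $\bC$. So the exact functor $P\mapsto P(\bB)$ kills all presheaves with zero
sheafification. Apply this to the kernel and cokernel of
$\phi^*_{\mathrm{pre}}F\to\phi^*F$ and to the cohomology presheaves of
$0\to\phi^*F\to I^\bullet$.

(ii) If $\bB$ is \'etale, this holds because $I^q$ is an injective sheaf. In
general, Lemma~\ref{compact} shows that the complex is a filtered colimit of
complexes of that kind.
\end{proof}

\section{Joins of tamely henselian pairs}\label{sec:joins}

\begin{definition}
Let $A$ be a ring. A pair $\bB$, given with a ring homomorphism $A\to B$, is
\emph{$A$-bounded} if $B=A\cdot B^+$.
\end{definition}

A valued field $\bL$ is $A$-bounded if and only if for each $y\in L$ there is an
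$a\in A$ with $|y|\le|a|$. This property passes to algebraic extensions, and to
subfields containing the image of $A$. The points of $\Spa(A,R)$ with
$A$-bounded residue field are the Riemann--Zariski points of \cite{HS21}.

The result of this section is the following. Note that $A^+$ is not assumed to
map to $B^+$.

\begin{proposition}\label{join}
Let $\bA$ and $\bB$ be tamely henselian pairs and $A\to B$ an ind-\'etale ring
homomorphism. Assume that the residue field $\bL$ of $\bB$ is $A$-bounded and
that $B^+$ contains a field. Then $(B,A^+\cdot B^+)$ is tamely henselian.
\end{proposition}

We first prove a variant of F.\,K.~Schmidt's theorem in which one of the two
valuation rings is replaced by a local ring.

\begin{lemma}\label{schmidt}
Let $\bL$ be a valued field with $L^+$ strictly henselian, and let $D\subset L$
be a henselian local ring which is not a field. If $\bL$ is $D$-bounded and
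algebraic over the quotient field $K$ of $D$, then $L$ is separably closed.
\end{lemma}

\begin{proof}
If $L^+=L$, there is nothing to show. So assume that the valuation is
nontrivial, and extend it to an algebraic closure of $L$. The maximal ideal $\m$
of $D$ contains $fD$ for some $f\ne0$, hence elements of arbitrarily large
value. For $a,b\in D$ and $t\in\m$ with $|bt|>1$ we have
\[
\frac{at}{1+bt}\in\m\qquad\text{and}\qquad
\Bigl|\frac ab-\frac{at}{1+bt}\Bigr|=\Bigl|\frac{a}{b^2t}\Bigr| .
\]
Letting $|t|$ grow, we see that $\m$ is dense in $K$.

Let $K'/K$ be a Galois extension of degree $n$ and
$P=\prod_{i=1}^n(T-\alpha_i)$ the minimal polynomial of a primitive element.
Choose $\gamma\ge1$ and $\delta$ in the value group such that $\gamma$ bounds
the coefficients of $P$ and $\delta\le|\alpha_i-\alpha_j|$ for all $i\ne j$. By
density, there is a monic $Q\in D[T]$ of degree $n$ with
\[
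Q\equiv T^{n-1}(T-1)\mod\m
\]
such that all coefficients of $P-Q$ have value less than
$\min(1,\delta^n/\gamma^n)$. As $D$ is henselian, $Q$ has a root $\beta\in D$.
The coefficients of $Q$ are bounded by $\gamma$, so $|\beta|\le\gamma$ and
\[
\prod_{i=1}^n|\beta-\alpha_i|=|(P-Q)(\beta)|<\delta^n .
\]
Thus $|\beta-\alpha_i|<\delta$ for some $i$, and by the choice of $\delta$ for
only one. As $L^+$ is henselian, all $L$-conjugates of $\alpha_i$ have the same
distance from $\beta$. Hence $\alpha_i\in L$, and $K'=K(\alpha_i)\subset L$. So
$L$ is an algebraic extension of a separable closure of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{join}]
The ring $A^+\cdot B^+$ contains the maximal ideal of $B$. It is therefore the
preimage of $V=A^+\cdot L^+$, and we have to show that $(L,V)$ is tamely closed.
By (V3), $V$ is a henselian valuation ring. Since $L^+$ contains a field, the
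same integers are invertible in $V$ and in $L^+$. By (V2), it remains to show
that $\kappa=V/\m_V$ is separably closed.

The image of $A$ in $L$ is a henselian local ring, and $L$ is algebraic over its
quotient field because $A\to B$ is ind-\'etale. If this image is not a field,
then $L$ is separably closed by Lemma~\ref{schmidt}, and hence so is $\kappa$.

Otherwise, the image is $k$, where $(k,k^+)$ is the residue field of $\bA$. Let
$D$ be the image of $k^+$ in $\kappa$, a strictly henselian local ring. By (V3),
$V\cap k$ is a localization of $k^+$, so its residue field is the quotient field
of $D$. As $L/k$ is algebraic, $\kappa$ is algebraic over this field. If $D$ is a
field, it is separably closed and we are done. If not, we apply
Lemma~\ref{schmidt} to $(\kappa,L^+/\m_V)$, which is $D$-bounded by the
definition of~$V$.
\end{proof}

\section{Bounded coverings}\label{sec:bounded}

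Proposition~\ref{join} applies only at points with bounded residue field. We now
show that these suffice to cover a bounded pair by bounded pairs.

\begin{proposition}\label{cover}
Let $\bB$ be an $A$-bounded pair and $Z\subset\Spa\bB$ the set of points with
$A$-bounded residue field. For each $x\in Z$, let $\bC_x$ be an \'etale
$\bB$-pair with a $\bB$-homomorphism $\bC_x\to\bk(x)^t$. Then $\bB$ has a finite
covering by $A$-bounded pairs, each of which receives a $\bB$-homomorphism from
some $\bC_x$.
\end{proposition}

\begin{proof}
For $x\in Z$, let $c_1,\dots,c_m$ generate the $B$-algebra $C_x$. Since
$\bk(x)^t$ is $A$-bounded, there is an $a\in A$ with
$|a|\ge\max(1,|c_1|,\dots,|c_m|)$ in this field. Then $\bC_x\to\bk(x)^t$ factors
through the \'etale $\bB$-pair
\[
\bD_x=\bigl(C_x[1/a],\ C_x^+[1/a,c_1/a,\dots,c_m/a]\bigr).
\]
It is $A$-bounded, because $A\cdot D_x^+$ contains the image of
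$B=A\cdot B^+$, the $c_i$ and~$1/a$. By Lemma~\ref{compact}, it suffices to show
that $(\bD_x)_{x\in Z}$ is a covering.

Let $f:\bB\to\bL$ be a homomorphism to a tamely closed field and put
$W=A\cdot L^+$. As $\bB$ is $A$-bounded, $f$ factors through $(W,L^+)$. By (V2)
and (V3), this pair is tamely henselian with residue field
$\bar\bL=(W/\m_W,L^+/\m_W)$. Since $\bar\bL$ is $A$-bounded by construction, the
point $x$ defined by $\bB\to\bar\bL$ lies in $Z$. By (V1), $\bB\to\bar\bL$
factors through $\bk(x)^t$, so it extends to $\bD_x$. By (H), the same holds for
$\bB\to(W,L^+)$, and hence for $f$.
\end{proof}

\section{The comparison theorem}\label{sec:proof}

We return to the notation of Section~\ref{sec:limit} and assume that $R$ is an
algebra over a field.

\begin{proposition}\label{stalk}
Let $\bA=(A,A^+)$ be the tame henselization of $\bA_0$ at a point of
$\Spa\bA_0$. Then $I^\bullet(A,R)$ is a resolution of $F(A)$.
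\end{proposition}

\begin{proof}
For an $(A,R)$-pair $\bB$ we put
\[
\bB'=\bB\otimes_{(A,R)}\bA=(B,A^+\cdot B^+),\qquad
M(\bB)=\Cone\bigl(I^\bullet(\bB)\to I^\bullet(\bB')\bigr).
\]
The functor $M$ commutes with filtered colimits. We claim that, for all $n$,
\[
H^n(M(\bB))=0\quad\text{for every $A$-bounded \'etale $(A,R)$-pair }\bB.
\tag{$*_n$}
\]
For $\bB=(A,R)$ this says that $I^\bullet(A,R)\to I^\bullet(\bA)$ is a
quasi-isomorphism, which proves the proposition by Lemma~\ref{values}\,(i).

We prove $(*_n)$ by induction, the case $n<-1$ being trivial. Let
$\xi\in H^n(M(\bB))$, and let $x\in\Spa\bB$ be a point with $A$-bounded residue
field. By Proposition~\ref{join}, the pair $(\bB_x^t)'$ is tamely henselian. It
has the same underlying ring as $\bB_x^t$, so $M(\bB_x^t)$ is acyclic by
Lemma~\ref{values}\,(i). Hence $\xi$ vanishes on an \'etale $\bB$-pair $\bC_x$
which maps to $\bB_x^t$, and thus to $\bk(x)^t$. Proposition~\ref{cover} now
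provides a finite covering $(\bD_\lambda)$ of $\bB$ by $A$-bounded pairs on which
$\xi$ vanishes.

Lemma~\ref{values}\,(ii), applied to this covering and to its base change
$(\bD_\lambda')$ to $\bB'$, yields a spectral sequence
\[
E_1^{r,s}=\prod_{\lambda_0,\dots,\lambda_r}
H^s\bigl(M(\bD_{\lambda_0}\otimes_\bB\cdots\otimes_\bB\bD_{\lambda_r})\bigr)
\Longrightarrow H^{r+s}(M(\bB)),
\]
concentrated in $r\ge0$, $s\ge-1$. The tensor products are again $A$-bounded and
\'etale over $(A,R)$, so $E_1^{r,s}=0$ for $s<n$ by induction. Therefore
$H^n(M(\bB))\to E_1^{0,n}$ is injective, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have to show that the complex of sheaves
\[
0\to F\to\phi_*I^0\to\phi_*I^1\to\cdots
\]
on $(X/S)_t$ is exact. Let $c$ be a cocycle over an affine \'etale $X$-scheme
$\Spec A_0$, let $z\in\Spa\bA_0$, and let $(A,A^+)$ be the tame henselization at
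$z$. The colimit of the sections of the complex over the \'etale $A_0$-algebras
mapping to $A$ is $0\to F(A)\to I^\bullet(A,R)$. This is exact by
Proposition~\ref{stalk}, so $c$ becomes a coboundary over one of these algebras,
say $C_z$. Since $(C_z,R)$ maps to $\bk(z)^t$, the schemes $\Spec C_z$ form a
covering of $\Spec A_0$ in $(X/S)_t$ as $z$ varies. This proves
$F\cong R\phi_*\phi^*F$. The statement on cohomology follows from the Leray
spectral sequence.
\end{proof}

\begin{remark}
The site $\Spa(X,S)_t$ of \cite{Hue21} contains only the everywhere tame objects
of $\Spa(X,S)_{t,\Nis}$. The tame locus of an \'etale morphism is open
\cite[Corollary~4.4]{Hue21}, so restriction to this site is exact and preserves
cohomology, as observed in \cite[Lemma~14.3]{HS21}. This is the form in which
Theorem~\ref{main} enters the proofs of purity and homotopy invariance in
\cite[\S15]{HS21}.
\end{remark}

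\section{Mixed characteristic}\label{sec:mixed}

In mixed characteristic, two valuation rings of residue characteristic $p$ may
generate one of residue characteristic zero. Then the proof of
Proposition~\ref{join} breaks down, and so does the theorem.

\begin{proposition}\label{counter}
Let $p$ be a prime, $e$ a root of $T^2-T+p$, $S=\Spec\Z$ and $X=\Spec A_0$ with
$A_0=\Z[e][t,1/(pt)]$. Let $F$ be the cokernel of the $p$-th power map of
$\mathbb G_m$ on $(X/S)_t$. Then
$H^0_t(X/S,F)\to H^0_{t,\Nis}(\Spa(X,S),\phi^*F)$ is not surjective.
\end{proposition}

\begin{proof}
For a tamely closed field $\bL$ over $\bA_0$ we have $(\phi^*F)(\bL)=F(L)$ by
Lemma~\ref{values}\,(i). The class of $t$ vanishes in this group if and only if
$t$ is a $p$-th power in $L$. Indeed, the condition is necessary by the
definition of coverings, and sufficient because $A_0[T]/(T^p-t)$ is \'etale over
$A_0$.

The open subsets $\mathcal U_1=\{|e|=1\}$ and $\mathcal U_2=\{|1-e|=1\}$ cover
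$\Spa(X,S)$. On their intersection we have $|p|=|e(1-e)|=1$, so the section $t$
of $\phi^*F$ vanishes there by (V2). Hence $t$ on $\mathcal U_1$ and $0$ on
$\mathcal U_2$ glue to a global section $s$.

Let $K$ be the maximal tamely ramified extension of $\Q_p$ and
$k=\bigcup_{p\nmid n}K((t^{1/n}))$. We embed $A_0$ into $k$ by sending $e$ to
the root of $T^2-T+p$ in $p\Z_p$. Let $v$ be the composite of the $t$-adic
valuation of $k$ with the $p$-adic valuation of $K$. Then $(k,v)$ is tamely
closed by (V2) and (V3), and it lies over $\mathcal U_2$. As $e$ and $1-e$ are
conjugate over $\Q$, the field $K$ also has a valuation with $|1-e|<1$. Its
composite $w$ with the $t$-adic valuation has residue characteristic $p$ and
lies over $\mathcal U_1$. The value group of $w$ maps onto $\Z_{(p)}$, with the
value of $t$ going to $1$. Since tame extensions of $(k,w)$ have ramification
index prime to $p$, the element $t$ is not a $p$-th power in $\bL=(k,w)^t$.

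Suppose that $s$ comes from $\sigma\in F(X)$. Evaluating at $(k,v)$, we find that
$\sigma$ vanishes in $F(k)$, hence in $F(L)$. Evaluating at $\bL$, we find that
$\sigma$ equals the nonzero class of $t$ in $F(L)$, a contradiction.
\end{proof}

\begin{remark}
The comparison in the introduction of \cite{MRS26} is stated over an arbitrary
affine base. Proposition~\ref{counter} suggests that a hypothesis on the
characteristic is needed there as well, but we have not checked this against the
definition of their site.
\end{remark}

\end{document}
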